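# Interactions, finite accuracy and the differential structure of spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask what a Euclidean action says about spacetime when it is known only approximately, as a function on an abstract affine space of fields. We prove that the bosonic action of the standard model, or of any nonabelian Yang–Mills theory with compact connected gauge group, determines the four-manifold up to diffeomorphism even when it is known only up to an arbitrary constant factor. That factor gives a sharp bound on the uncertainty of the conformal structure. The Higgs action alone determines the differential structure if its relative error is below a universal constant, and fails to do so if the error is large. No algebra of functions, fermions, compactness or curvature bounds are assumed. In particular, both reconstruction results distinguish all exotic $\mathbf R^4$'s.

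## 1 Introduction

A Lagrangian is inferred from experiments of limited precision, and the amplitudes of the field modes do not come labelled by spacetime points. A claim that interactions determine spacetime should therefore survive an error in the action and an arbitrary, nonlocal linear relabelling of the modes.

Sładkowski [1] observed that the algebra in Connes' construction of the standard model fixes spacetime among $\mathbf R$-compact spaces. He argued that fermions are indispensable for this and that the gauge sector does not suffice. He also left open how the differential structure could be recognized from physical data.

Connes [2] has since reconstructed closed smooth manifolds from commutative spectral triples, and Ćaćić [3] has treated the almost-commutative case. Conformal classes can be read from Fredholm modules [4], and manifolds from order isomorphisms that intertwine heat semigroups [5]. These results start from an exact algebra or order, which already encodes locality. Inverse problems for nonlinear waves [6] start from exact measurements in a known region of spacetime.

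The proposal closest to ours is Kempf's [7]: exactly known interaction vertices single out the position representation. A mathematical precursor is Lamperti's description of the isometries of $L^p$ [8]. For inexact data our model is the theorem of Amir and Cambern [9], by which $C(X)$ determines a compact space $X$ when the norm is distorted by a factor less than 2. For large factors this is false [10].

Here we discard the algebra, the fermions and exactness together. We first define when two actions agree to a given accuracy. We then recover the differential structure from nonabelian gauge fields at any accuracy, and from the Higgs field at a universal accuracy. Finally we show that these two restrictions cannot simply be dropped.

## 2 Looking for spacetime in the action

A *spacetime* is a connected smooth four-manifold $M$ without boundary, with a Riemannian metric $g$. It need not be compact, complete, orientable or spin.

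Let $G$ be a compact connected Lie group with an invariant inner product on its Lie algebra. Let $P\to M$ be a principal $G$-bundle and $E$ an associated Euclidean vector bundle, possibly zero. Consider

$$\mathcal L(A,\phi)=|F_A|^2+|\nabla^A\phi|^2+\lambda|\phi|^4+W(x,\phi),$$

where $\lambda>0$ is constant and $W$ is smooth and polynomial of degree at most three on each fibre. For a fixed metric, the bosonic Lagrangian of the noncommutative standard model has this form [11].

Fix a reference configuration $(A_0,\phi_0)$. The *gauge action* is

$$S(a,u)=\int_M\big[\mathcal L(A_0+a,\phi_0+u)-\mathcal L(A_0,\phi_0)\big],$$

defined for smooth compactly supported $a$ and $u$.

If the connection is frozen, we obtain a *Higgs action*. After an integration by parts and a change of $W$ it reads

$$S(u)=\int_M |\nabla u|^2+\lambda|u|^4+W(x,u),\qquad W(x,0)=0 .$$

In this case $E$ may be any nonzero Euclidean bundle with a metric connection. Primes will refer to a second theory.

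**Definition 1.** Let $\varepsilon\ge0$. Two actions $S,S'$ are *$\varepsilon$-equivalent* if there is a real affine bijection $T$ between their spaces of fields with the following property. For every compact $K\subset M$ there is a constant $C_K$ such that

$$S'(T\psi)\le e^{\varepsilon}S(\psi)+C_K\quad\text{for all }\psi\text{ supported in }K,$$

and the corresponding condition holds for $T^{-1}$.

Physically, the two actions agree up to a factor $e^\varepsilon$ and a bounded error. The map $T$ is not assumed to be continuous, local or compatible with gauge transformations. Since $S$ is bounded below on fields supported in $K$, the condition weakens as $\varepsilon$ grows.

By changing the second reference configuration we may assume that $T=L$ is linear. Replacing $\psi$ by $t\psi$ and letting $t\to\infty$, we find that the quartic parts satisfy

$$e^{-\varepsilon}S_4\le S_4'\circ L\le e^{\varepsilon}S_4. \tag{1}$$

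**Definition 2.** Let $\Phi:M\to M'$ be a diffeomorphism and let $\sigma_1\ge\dots\ge\sigma_4$ be the singular values of $d\Phi$. The *dilatation* of $\Phi$ is

$$\operatorname{dil}\Phi=\sup_M\frac{\sigma_1\sigma_2}{\sigma_3\sigma_4}.$$

It equals 1 precisely when $\Phi$ is conformal.

## 3 Gauge fields and differential structure

**Theorem 1.** *Let $S,S'$ be gauge actions and let $G$ be nonabelian. If they are $\varepsilon$-equivalent for some finite $\varepsilon$, then there is a diffeomorphism $\Phi:M\to M'$ with*

$$\operatorname{dil}\Phi\le e^{\varepsilon}.$$

*The bound is sharp. For two pure gauge theories with the same group and inner product, trivial bundles and trivial reference connections, $\varepsilon$-equivalence holds if and only if such a $\Phi$ exists.*

We shall recover the smooth functions from the directions in which the quartic term vanishes. The device is a variant of Harrison's centre of a form of higher degree [12], but it uses only the zero set of the form.

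Let $\mathfrak a=\mathfrak a_1\oplus\dots\oplus\mathfrak a_m$ be the semisimple part of $\operatorname{ad}P$, split into bundles of simple ideals. The splitting is global because $G$ is connected. Put

$$V=\Omega^1_c(M,\mathfrak a),\qquad Z=\{a\in V:[a\wedge a]=0\}.$$

Write $a\sim b$ if $a$, $b$ and $a+b$ lie in $Z$. For $a,b\in Z$ this means $[a\wedge b]=0$.

**Lemma 1.** *A linear map $C:V\to V$ satisfies $a\sim b\Rightarrow Ca\sim b$ if and only if it multiplies the $\mathfrak a_j$-component by a smooth function $f_j$, for each $j$.*

*Proof.* Such multiplications have the property, since distinct ideals commute.

For the converse we work over an open set $O$ on which $P$ is trivial. Let $a=\alpha\otimes\xi$, where $\alpha\in\Omega^1_c(O)$ and $\xi$ is a section of $\mathfrak a$ over $O$. These decomposable forms lie in $Z$, and as $O$ varies they span $V$.

If $x\notin\operatorname{supp}\alpha$, then $a\sim b$ for every decomposable $b$ supported near $x$. Hence $[Ca\wedge b]=0$ for all such $b$. Since $\mathfrak a$ has no centre, $(Ca)(x)=0$.

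Next, $a\sim\alpha\otimes\eta$ for every $\eta$, which gives $\alpha\wedge Ca=0$. Thus $Ca=\alpha\otimes\zeta(\alpha,\xi)$ wherever $\alpha\ne0$. If $\alpha_1,\alpha_2$ are independent at $x$, additivity applied to $(\alpha_1+\alpha_2)\otimes\xi$ gives $\zeta(\alpha_1,\xi)(x)=\zeta(\alpha_2,\xi)(x)$. If they are nonzero and dependent at $x$, we compare both with a third form. By continuity and the preceding paragraph,

$$C(\alpha\otimes\xi)=\alpha\otimes\zeta(\xi)$$

everywhere, with $\zeta(\xi)$ smooth and independent of $\alpha$. Because $f\alpha\otimes\xi=\alpha\otimes f\xi$, the map $\zeta$ is linear over functions. It is therefore a bundle endomorphism.

If $\xi,\eta$ are constant in the trivialization and commute, then $\alpha\otimes\xi\sim\beta\otimes\eta$ for all $\beta$. Hence $[\zeta\xi,\eta]=0$. So at each point $\zeta\xi$ lies in the centre of the centralizer of $\xi$.

In a Cartan subalgebra of the $j$-th ideal, choose $\xi\neq0$ annihilated by all simple roots of that ideal but one. The centre of its centralizer is $\mathbf R\xi$, and the corresponding statement holds for every conjugate of $\xi$. The adjoint orbit of $\xi$ thus consists of eigenvectors of $\zeta$. The orbit is connected, so the eigenvalue is constant on it, and the orbit spans the ideal. Hence $\zeta$ is a scalar $f_j$ on $\mathfrak a_j$. These functions are smooth and agree on overlaps. ∎

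*Proof of Theorem 1.* The quartic part of the action is

$$S_4(a,u)=\int \tfrac14|[a\wedge a]|^2+|a\cdot u|^2+\lambda|u|^4 .$$

Its zero set is $\tilde Z=\{(a,0):[a\wedge a]=0\}$, and $L\tilde Z=\tilde Z'$ by (1). The span of $\tilde Z$ is $\Omega^1_c(M,\operatorname{ad}P)$. The elements $a\in\tilde Z$ with $a+\tilde Z\subset\tilde Z$ are exactly the forms with values in the centre. Dividing by these, we obtain a linear bijection $\bar L:V\to V'$ with $\bar LZ=Z'$.

By Lemma 1, conjugation by $\bar L$ is an algebra isomorphism $C^\infty(M)^m\to C^\infty(M')^{m'}$, where $m\ge1$. It matches minimal idempotents, so after renumbering it maps the first factor onto the first factor. Every algebra isomorphism $C^\infty(M)\to C^\infty(M')$ is induced by a diffeomorphism [13]. Call this diffeomorphism $\Phi$ and use it to identify $M'$ with $M$. On $\Omega_c^1(M,\mathfrak a_1)$ the map $\bar L$ is now linear over functions. It is therefore a smooth bundle isomorphism

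$$T^*M\otimes\mathfrak a_1\to T^*M\otimes\mathfrak a_1'.$$

It remains to compare the metrics. Write $\delta_a^2p(\psi)=p(\psi+a)+p(\psi-a)-2p(\psi)$. If $\psi$ represents the configuration $(A,\phi)$ and $a$ is a variation of the connection, then

$$\delta^2_aS(\psi)=\int 2|d_Aa|^2+2\langle F_A,[a\wedge a]\rangle+\tfrac12|[a\wedge a]|^2+2|a\cdot\phi|^2. \tag{2}$$

Take $\omega\in\Omega_c^1(M,\mathfrak a_1)$ with support $K$ and a smooth function $f$, and put $a_k=k^{-1}\cos(kf)\,\omega$. The function $p=S'\circ L-e^\varepsilon S$ is bounded above on fields supported in $K$. Choose such a field $\psi$ at which $p$ is within $\gamma>0$ of its supremum. Then $\delta^2_{a_k}p(\psi)\le2\gamma$ for all $k$.

By (2), $\delta^2_{a_k}S(\psi)$ tends to $\int|df\wedge\omega|^2_g\,dv_g$. The field $La_k$ is a variation of the connection, equal to $k^{-1}\cos(kf)\bar L\omega$ plus a central form. In the primed version of (2), the central form does not enter the brackets and adds a nonnegative amount to the first term. The last term is also nonnegative. Letting $k\to\infty$ and then $\gamma\to0$ gives

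$$\int|df\wedge\bar L\omega|_{g'}^2\,dv_{g'}\le e^\varepsilon\int|df\wedge\omega|_g^2\,dv_g .$$

Multiplying $\omega$ by cutoff functions makes this a pointwise inequality. The same argument applies to $L^{-1}$. So for every covector $\beta$,

$$e^{-\varepsilon}|\beta\wedge\omega|_g^2\,dv_g\le|\beta\wedge\bar L\omega|^2_{g'}\,dv_{g'}\le e^{\varepsilon}|\beta\wedge\omega|_g^2\,dv_g. \tag{3}$$

Taking $\omega=\beta\otimes\xi$ shows that $\bar L(\beta\otimes\xi)=\beta\otimes B\xi$. Additivity shows, as in Lemma 1, that $B$ does not depend on $\beta$.

Fix a point and $\xi\ne0$, and put $c=|B\xi|^2/|\xi|^2$ and $q=\sigma_1\sigma_2/\sigma_3\sigma_4$. Let $e^1,\dots,e^4$ be a $g$-orthonormal coframe with $g'=\sum\sigma_i^2(e^i)^2$. Apply (3) to $(\beta,\omega)=(e^3,e^4\otimes\xi)$ and to $(e^1,e^2\otimes\xi)$. We get $cq\le e^\varepsilon$ and $c/q\ge e^{-\varepsilon}$. Hence $q\le e^\varepsilon$.

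For the last assertion, transport connections by $\Phi$. In the same coframe, the contribution of $F_{ij}$ to $|F|^2dv$ is multiplied by $\sigma_k\sigma_l/\sigma_i\sigma_j$, where $\{i,j,k,l\}=\{1,2,3,4\}$. This factor lies in $[e^{-\varepsilon},e^{\varepsilon}]$. ∎

## 4 The Higgs field and differential structure

The quartic part of a Higgs action vanishes only at zero, so the preceding argument does not apply. We use the extremals of the Sobolev inequality instead.

**Theorem 2.** *For every $\delta>0$ there is $\varepsilon>0$, depending only on $\delta$, with the following property. If two Higgs actions are $\varepsilon$-equivalent, then there is a diffeomorphism $\Phi:M\to M'$ such that*

$$\operatorname{dil}\Phi\le e^\delta,\qquad \Phi^*E'\cong E,\qquad |\log(\lambda/\lambda')|\le3\varepsilon .$$

The proof has three stages. We show that $L$ almost preserves concentrated extremals, or *bubbles*. We then show that it almost preserves the hyperbolic distance between them. Finally we read off $\Phi$ from very small bubbles.

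Put $\|u\|^2=\int|\nabla u|^2+|u|^2$, with inner product $\langle\cdot,\cdot\rangle$, and let $\Gamma_K$ denote the smooth sections supported in a compact set $K$. A *null sequence* is a sequence in some $\Gamma_K$ that is bounded in this norm and tends to zero in $L^2$. It also tends to zero weakly in $H^1$ and strongly in $L^p$ for $p<4$.

**Lemma 2.** *$L$ maps each $\Gamma_K$ boundedly into some $\Gamma_{K'}$. It maps null sequences to null sequences, and along them*

$$\|Lu_n\|^2\le e^\varepsilon\|u_n\|^2+o(1).$$

*The same holds for $L^{-1}$.*

*Proof.* By (1), $L$ is continuous from the Fréchet space $\Gamma_K$ into $L^4$. Let $K'_j$ be a compact exhaustion of $M'$. The subspaces $\{u:\operatorname{supp}Lu\subset K_j'\}$ are closed and cover $\Gamma_K$. By Baire's theorem one of them is all of $\Gamma_K$.

On $\Gamma_{K'}$ we have $S'(w)\ge\|w\|^2-\text{const}$, while $S$ is bounded on the unit ball of $\Gamma_K$. So $L$ is bounded, and by Rellich's theorem it preserves null sequences.

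Let $p=S'\circ L-e^\varepsilon S$. Pass to a subsequence along which

$$\|Lu_n\|^2-e^\varepsilon\|u_n\|^2\to q_2,\qquad S_4'(Lu_n)-e^\varepsilon S_4(u_n)\to q_4.$$

For fixed $\psi\in\Gamma_K$ and $t\in\mathbf R$, all mixed and lower-order terms vanish in the limit, so

$$p(\psi+tu_n)\to p(\psi)+q_2t^2+q_4t^4.$$

Since $\sup_{\Gamma_K}p$ is finite, taking the supremum over $\psi$ gives $q_2t^2+q_4t^4\le0$. Letting $t\to0$ gives $q_2\le0$. ∎

We recall two results. The sharp Sobolev inequality on $\mathbf R^4$ is $\|w\|_4^2\le\Lambda\|\nabla w\|_2^2$. Its extremals are the multiples of

$$U_z(y)=\frac{c_0\,r}{r^2+|y-x|^2},\qquad z=(x,r)\in\mathbf R^4\times(0,\infty),$$

where $c_0$ is chosen so that $\|\nabla U_z\|_2=1$ [14]. They satisfy $-\Delta U_z=\Lambda^{-2}U_z^3$. Bianchi and Egnell [15] proved that, for some $\alpha_0>0$ and all real $w\in\dot H^1(\mathbf R^4)$,

$$\|\nabla w\|_2^2-\Lambda^{-1}\|w\|_4^2\ge\alpha_0\inf_{t\in\mathbf R,\,z}\|\nabla(w-tU_z)\|_2^2. \tag{4}$$

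**Lemma 3.** *Let $w\in\dot H^1(\mathbf R^4,\mathbf R^k)$ with $\|\nabla w\|_2=1$. Then $\|w\|_4^2\le\Lambda$. If $\|w\|_4^2\ge(1-\eta)\Lambda$, there are $z$ and a unit vector $v$ with $\|\nabla(w-U_zv)\|_2=O(\eta^{1/4})$, uniformly in $k$.*

*Proof.* Minkowski's inequality gives $\|w\|_4^2\le\sum\|w_i\|_4^2\le\Lambda$. Summing (4) over the components, we find $\tilde w=(t_iU_i)_i$, with $U_i=U_{z_i}$, such that $\|\nabla(w-\tilde w)\|_2=O(\eta^{1/2})$. In particular $|t|=1+O(\eta^{1/2})$.

The equation for $U_z$ gives

$$\|\nabla(U_i-U_j)\|_2^2=\Lambda^{-2}\!\int(U_i^3-U_j^3)(U_i-U_j)\le\Lambda^{-2}\|U_i^2-U_j^2\|_2^2.$$

Therefore

$$\sum_{i,j}t_i^2t_j^2\|\nabla(U_i-U_j)\|_2^2\le2|t|^4-2\Lambda^{-2}\|\tilde w\|_4^4=O(\eta^{1/2}).$$

For some $i$ we then have $\sum_jt_j^2\|\nabla(U_i-U_j)\|_2^2=O(\eta^{1/2})$. Take $z=z_i$ and $v=t/|t|$. ∎

For $z=(x,r)$ and $w=(y,s)$ in $M\times(0,\infty)$ define $D(z,w)$ by

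$$\cosh D(z,w)=1+\frac{d(x,y)^2+(r-s)^2}{2rs}. \tag{5}$$

We call $x$ the *base point* and $r$ the *height* of $z$. For $M=\mathbf R^4$ this is the hyperbolic distance, and in general it is a version of the hyperbolic cone [16]. It is a metric, because any three points of $M$ embed isometrically in the Euclidean plane. From (5),

$$|\log(r/s)|\le D(z,w),\qquad d(x,y)\le r\sinh D(z,w). \tag{6}$$

By conformal invariance,

$$\int\nabla U_z\cdot\nabla U_w=\Lambda^{-2}\int U_zU_w^3=h(D(z,w))$$

for a positive function $h$ with $h(0)=1$ and $h(\infty)=0$. As a function of $z$, $U_z(y)$ is an eigenfunction of the hyperbolic Laplacian with eigenvalue $-3$. Hence $(\sinh^4t\;h')'=-3\sinh^4t\;h<0$, and $h$ is strictly decreasing.

Fix a smooth cutoff $\chi$, equal to 1 near 0 and supported in $(-1,1)$. For $v\in E_x$ the *bubble* at $z=(x,r)$ is

$$b_{z,v}(y)=\chi\!\left(\frac{d(x,y)^2}{r}\right)\frac{c_0\,r}{r^2+d(x,y)^2}\,\tau_{xy}v,$$

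where $\tau_{xy}$ is radial parallel transport. It is a *unit bubble* if $|v|=1$.

We always require $r\le r_0(x)$, where $r_0<1$ is positive and continuous. We take $r_0$ so small that bubbles are well defined, unit bubbles have norm at least $1/2$, and a fixed proper function on $M$ varies by at most 1 on the ball $B(x,\sqrt r)$.

A sequence $(x_n,r_n)$ is *shrinking* if $x_n$ stays in a compact set and $r_n\to0$. An assertion holds *for fine $z$* if it holds whenever $r\le r_*(x)$, for some positive continuous $r_*$. Equivalently, no shrinking sequence consists of exceptions. In checking such assertions we may therefore assume that base points converge.

Suppose that $z_n$ is shrinking and $x_n\to p$. Use normal coordinates and an orthonormal frame at $p$. For sections whose supports shrink to $p$, the ratio of $\|\cdot\|$ to the Euclidean Dirichlet norm tends to 1. Rescaling by $r_n$ shows that $b_{z_n,v_n}-U_{z_n}v_n\to0$ in $\dot H^1$ for unit $v_n$. Thus, along shrinking sequences of unit bubbles,

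$$\|b_{z,v}\|_4^2\to\Lambda,\qquad\langle b_{z,v},b_{w,u}\rangle=h(D(z,w))\,v\cdot u+o(1). \tag{7}$$

The product $v\cdot u$ is taken in the frame. If the base points have different limits, both the inner product and $h(D(z,w))$ tend to zero.

**Lemma 4.** *Let $u_n$ be a null sequence with $\|u_n\|\to1$. Then $\limsup\|u_n\|_4^2\le\Lambda$. If $\liminf\|u_n\|_4^2\ge(1-\eta)\Lambda$ with $\eta>0$ small, then for large $n$ the section $u_n$ is within $O(\eta^{1/4})$ of a unit bubble. The implied constant is absolute.*

*Proof.* We use Lions' concentration argument [17]. Passing to a subsequence, let $|\nabla u_n|^2dv$ and $|u_n|^4dv$ converge weakly to measures $\mu$ and $\nu$. Then $\mu(M)=1$.

Apply the inequality of Lemma 3 in small charts to $u_n$ times cutoff functions. Derivatives of the cutoffs and connection terms disappear in the limit. For every $\gamma>0$ we obtain $\nu(B)^{1/2}\le(1+\gamma)\Lambda\mu(B)$ for all Borel sets $B$ of sufficiently small diameter. Partitioning an arbitrary Borel set $B$ ever more finely gives

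$$\nu(B)\le\Lambda^2\mu(B)\max_{p\in B}\mu(\{p\}).$$

For $B=M$ this proves the first claim. Under the second hypothesis it also gives a point $p$ with $\mu(\{p\})\ge(1-\eta)^2$. For $B=M\setminus\{p\}$ it then gives $\nu(B)\le4\Lambda^2\eta^2$.

Choose cutoffs $\chi_n$, equal to 1 near $p$, whose supports shrink to $p$ sufficiently slowly. Then

$$\|\chi_nu_n\|^2\to\mu(\{p\}),\qquad\|\chi_nu_n\|_4^4\to\nu(\{p\}),\qquad\|u_n-\chi_nu_n\|^2\to1-\mu(\{p\}).$$

By Lemma 3, $\chi_nu_n$ is within $O(\eta^{1/4})$ of some $U_{z_n}v_n$ in coordinates. More than half of the Dirichlet integral of $U_{z_n}$ then lies in balls shrinking to $p$. So $z_n$ is shrinking with base points tending to $p$, and we may replace $U_{z_n}v_n$ by $b_{z_n,v_n}$. ∎

From now on $\varepsilon>0$ is small, and $\kappa$ denotes various positive bounds that tend to zero with $\varepsilon$. They may depend on auxiliary numbers $R,\ell$, but not on the two theories or on $L$. We write $\approx$ for equality up to $\kappa$.

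By (1), (7) and Lemmas 2 and 4, a shrinking sequence of unit bubbles $b$ satisfies

$$\lambda\Lambda^2\le e^\varepsilon\lambda'\|Lb\|_4^4+o(1)\le e^{3\varepsilon}\lambda'\Lambda^2+o(1).$$

By symmetry, $|\log(\lambda/\lambda')|\le3\varepsilon$. It follows that $\|Lb\|_4^4\ge e^{-4\varepsilon}\Lambda^2-o(1)$.

By Lemma 4, $Lb_{z,v}$ is therefore within $\kappa$ of a unit bubble, for fine $z$ and all unit $v$. For each fine $z$ choose one unit vector $v_1$, and a point $\Psi z$ and unit vector $u_1$ such that

$$Lb_{z,v_1}\approx b_{\Psi z,u_1}.$$

Define $\Psi'$ from $L^{-1}$ in the same way.

**Lemma 5.** *The following statements hold, as do their counterparts for $\Psi'$.*

*(i) $\Psi$ maps points over a compact set to points over a compact set, and shrinking sequences to shrinking sequences.*

*(ii) For fine $z$ and every unit $v$ there is a unit $u$ with $Lb_{z,v}\approx b_{\Psi z,u}$.*

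*(iii) $D(\Psi'\Psi z,z)\le\kappa$ for fine $z$.*

*(iv) For fixed $R$, $D(\Psi z,\Psi w)\approx D(z,w)$ whenever $z$ is fine and $D(z,w)\le R$.*

*Proof.* (i) The support of $b_{\Psi z,u_1}$ must meet that of $Lb_{z,v_1}$. The first claim follows from Lemma 2 and the choice of $r_0$. Suppose the heights of $\Psi z_n$ did not tend to zero along a shrinking sequence. A subsequence of the approximating bubbles would then converge strongly to a section of norm at least $1/2$. This is impossible within distance $\kappa$ of a weakly null sequence.

(ii) By Lemma 2 and polarization, $L$ changes the inner products of fine unit bubbles by at most $\kappa$. Rank one needs no further argument. Otherwise let $v_2\perp v_1$ be a unit vector and put $v_3=(v_1+v_2)/\sqrt2$. Write

$$Lb_{z,v_i}\approx b_i=b_{z_i,u_i},\qquad z_1=\Psi z,\qquad h_{ij}=h(D(z_i,z_j)).$$

Then $\sqrt2\,b_3\approx b_1+b_2$ and $\langle b_1,b_2\rangle\approx0$, while $\langle b_1,b_3\rangle\approx\langle b_2,b_3\rangle\approx1/\sqrt2$.

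By (7), $h_{13},h_{23}\ge1/2$. So $h_{12}$ is bounded below by an absolute constant, and $u_1\cdot u_2\approx0$. Pairing $\sqrt2\,b_3\approx b_1+b_2$ with $b_{z_1,u_1}$ and with $b_{z_3,u_1}$ gives

$$\sqrt2\,h_{13}\,u_3\cdot u_1\approx1,\qquad\sqrt2\,u_3\cdot u_1\approx h_{13}.$$

Thus $h_{13}\approx1$, and likewise $h_{23}\approx1$. Hence $D(z_1,z_2)\le\kappa$ and $Lb_{z,v_2}\approx b_{z_1,u_2}$. Every unit $v$ lies in the plane of $v_1$ and some such $v_2$, so (ii) follows by linearity.

(iii) By Lemma 2 and (ii), $b_{z,v}\approx L^{-1}b_{\Psi z,u}\approx b_{\Psi'\Psi z,v'}$ for some unit $v'$. Now use (7).

(iv) Take unit bubbles at $z$ and $w$ with the same vector in the frame. By (ii) and (7),

$$h(D(\Psi z,\Psi w))\ge h(D(z,w))-\kappa.$$

Since $h$ is continuous and strictly decreasing, $D(\Psi z,\Psi w)\le D(z,w)+\kappa$. The same bound for $\Psi'$, together with (iii), gives the reverse inequality. ∎

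Let $H(x,r)$ be the height of $\Psi(x,r)$. The next lemma says that $\Psi$ eventually respects the direction of decreasing scale.

**Lemma 6.** *Fix $\ell\ge2$. If $\varepsilon$ is small enough in terms of $\ell$, then for fine $(x,r)$*

$$H(x,e^\ell r)\ge(e^\ell-2)\,H(x,r).$$

*Proof.* Fix $x$ and put $Y(r)=1/H(x,r)$. The images of the points of heights $e^{-\ell}r$, $r$ and $e^\ell r$ have mutual distances $\ell,\ell,2\ell$, up to $\kappa$. Embed their base points in the plane. The triple then lies in the hyperbolic upper half-space with the same heights, and a similarity moves the middle point to $(0,1)$.

If the distances were exact, the triple would lie on a geodesic. Along a unit speed geodesic the reciprocal height equals its own second derivative. By compactness, therefore,

$$Y(e^{-\ell}r)+Y(e^\ell r)\ge(2\cosh\ell-\kappa)Y(r)\ge(e^\ell-1)Y(r)$$

for $r\le r_*(x)$. We choose $r_*$ so that Lemma 5(iv) applies up to height $e^\ell r_*$.

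The ratio $t(r)=Y(r)/Y(e^\ell r)$ thus satisfies $t(e^{-\ell}r)\ge e^\ell-1-1/t(r)$. Once $t\ge1$ at some step, we have $t\ge e^\ell-2$ at all lower steps.

Suppose that $t(r)<e^\ell-2$. Then $t(e^{k\ell}r)<1$ for every $k\ge1$ with $e^{k\ell}r\le r_*(x)$. Consequently $H(x,e^\ell r)\ge H(x,s)$ for some $s\in[r_*(x),e^\ell r_*(x)]$.

When $x$ ranges over a compact set, these points $(x,s)$ are covered by finitely many $D$-balls of radius 1. By Lemma 5(iv) and (6), $H$ is bounded below on them. By Lemma 5(i), the inequality $t(r)<e^\ell-2$ cannot then hold along a shrinking sequence. ∎

*Proof of Theorem 2.* Fix a small $\theta>0$, put $\ell=1/\theta$, and then take $\varepsilon$ small. The bounds $\kappa$ will now also include absolute errors that tend to zero with $\theta$.

Choose a positive $\theta$-Lipschitz function $r(x)$. We take it so small that Lemmas 5 and 6 apply at all the points used below, in both manifolds. This is possible by Lemma 5(i), because any positive continuous $r_*$ has the positive $\theta$-Lipschitz minorant $\inf_y\,(r_*(y)+\theta d(x,y))$. Write

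$$\Psi(x,r(x))=(f(x),\rho(x)).$$

*The map $f$ is locally almost a similarity.* Let $d(x,y)\le40r(x)$. By (5), the distance from $(x,e^\ell r(x))$ to $(y,r(y))$ is at most $\ell+\kappa$. Lemma 5(iv), (6) and Lemma 6 give

$$\log\rho(y)\ge\log H(x,e^\ell r(x))-\ell-\kappa\ge\log\rho(x)-\kappa.$$

Exchanging $x$ and $y$, we find $\rho(y)/\rho(x)\approx1$. Lemma 5(iv) and (5) now yield

$$\frac{d(f(y),f(y'))}{\rho(x)}\approx\frac{d(y,y')}{r(x)}\qquad\text{for }y,y'\in B(x,40r(x)). \tag{8}$$

*Smoothing.* We average, in the spirit of [18]. First make $f$ constant on the cells of a locally finite Borel partition whose cells have diameter at most $\theta r$. This makes $f$ measurable, moves its values by at most $\kappa\rho$, and preserves (8) with 39 in place of 40.

Embed $M'$ in a Euclidean space and let $\Pi$ be a tubular retraction. Taking $\chi\ge0$, put

$$\Phi(x)=\Pi\!\left(\frac{\int k(x,y)f(y)\,dv(y)}{\int k(x,y)\,dv(y)}\right),\qquad k(x,y)=\chi\!\left(\frac{d(x,y)^2}{r(y)^2}\right).$$

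For sufficiently small $r$ this is a well-defined smooth map.

Use normal coordinates at $x$ and at $f(x)$, rescaled by $r(x)$ and $\rho(x)$ respectively. By (8) and polarization, $f$ is uniformly within $\kappa$ of an orthogonal map $O_x$ on the ball of radius 39. The kernel and its first derivatives in the first variable are within $\kappa$ of those of the Euclidean radial kernel. The errors caused by the two metrics, the embedding and $\Pi$ tend to zero in $C^1$ with $r$ and $\rho$, locally uniformly. We may thus assume that they too are at most $\kappa$.

Radial averaging reproduces linear maps. So $\Phi$ is within $\kappa$ of $O_x$ in $C^1$ on the ball of radius 35. It follows that $\Phi$ is a local diffeomorphism of dilatation at most $1+\kappa$, and that it is injective on $B(x,30r(x))$. Lemma 5(iii) and (iv) also give

$$D\big(\Psi'(\Phi(x),\rho(x)),\,(x,r(x))\big)\le\kappa. \tag{9}$$

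*Injectivity.* Suppose that $\Phi(x)=\Phi(y)=p$ and $\rho(y)\le\rho(x)$. Descend from $(p,\rho(x))$ to $(p,\rho(y))$ in steps that divide the height by $e^2$, the last step possibly being shorter. Apply $\Psi'$ to these points.

Consecutive images are at distance at most 3. The first has height at most $2r(x)$. By Lemma 6 with $\ell=2$, each full step divides the height of the image by at least 5. By (6) and (9),

$$d(x,y)\le2r(x)\sinh3\sum_{j\ge0}5^{-j}+\kappa r(x)+\kappa r(y).$$

Since $r(y)\le r(x)+\theta d(x,y)$, we get $d(x,y)<30r(x)$. Hence $x=y$.

*Surjectivity.* Suppose that $\Phi(x_n)$ stays in a compact set. By Lemma 5(i) for $\Psi'$, together with (9) and the choice of $r_0$, so does $x_n$. Thus $\Phi$ is proper. Its image is open and closed, so $\Phi$ is a diffeomorphism.

*The bundles.* The function $\hat\rho=r|\det d\Phi|^{1/4}$ is continuous, and $\hat\rho/\rho\approx1$. Define a continuous bundle map $\Theta:E\to\Phi^*E'$ by

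$$\Theta_xv\cdot u=\big\langle Lb_{(x,r(x)),v},\,b_{(\Phi(x),\hat\rho(x)),u}\big\rangle .$$

By Lemma 5(ii) and (7), $|\Theta_xv|\approx1$ for unit $v$. So $\Theta$ is injective. By symmetry the ranks agree, and $\Theta$ is an isomorphism. It can be approximated by a smooth one.

All the bounds $\kappa$ are independent of the two theories. Choosing first $\theta$ and then $\varepsilon$ in terms of $\delta$ completes the proof. ∎

Definition 1 cannot see the conformal factor of a Higgs theory. If $g'=\Omega^2g$, the substitution $u\mapsto\Omega^{-1}u$ preserves the quartic term and the leading part of the kinetic term. It is an $\varepsilon$-equivalence for every $\varepsilon>0$.

## 5 Physical models that do not determine spacetime

We now show that Theorem 1 fails for the free abelian theory and that Theorem 2 needs a small error.

**Theorem 3.** *(i) The Maxwell actions $\int|da|^2$ on any two closed spacetimes are $0$-equivalent.*

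*(ii) There is an absolute constant $\varepsilon_1$ such that any two Higgs actions on noncompact spacetimes, with the same $\lambda$ and bundles of the same rank, are $\varepsilon_1$-equivalent.*

*Proof.* (i) Split the one-forms into closed and coexact forms. The action vanishes on the closed forms, which have algebraic dimension continuum on both manifolds. Match them by any linear bijection.

Let $\omega_j$ be an orthonormal basis of coexact eigenforms of the Laplacian, with eigenvalues $\mu_j$ in increasing order. By Weyl's law, $\mu_j\asymp j^{1/2}$ on both manifolds, and smooth forms correspond to rapidly decreasing coefficient sequences. The map $\mu_j^{-1/2}\omega_j\mapsto(\mu'_j)^{-1/2}\omega_j'$ is therefore a bijection of smooth coexact forms. It preserves the action.

(ii) We use Pełczyński's decomposition method [19], and in this proof we allow disconnected manifolds. Call a linear map $J$ between spaces of compactly supported sections *$c$-bounded* if it takes each $\Gamma_K$ into some $\Gamma_{K'}$ and

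$$\|Ju\|_4\le c\|u\|_4,\qquad\|\nabla Ju\|_2\le c\|\nabla u\|_2+C_K\|u\|_4\qquad(u\in\Gamma_K).$$

Under composition the constants $c$ multiply. If a bijection and its inverse are $c$-bounded, with $c\ge1$, then Young's inequality shows that the two actions are equivalent with $e^\varepsilon=6c^4$.

Let $N,N'$ be four-manifolds with bundles of the same rank, and let $N'$ be noncompact. Cover $N$ by a locally finite family of small relatively compact charts $O_i$, with each point in at most five of them. Choose $\chi_i\in C_c^\infty(O_i)$ with $\sum\chi_i^2=1$.

In $N'$ choose a locally finite family of small disjoint balls. Embed $O_i$ in the $i$-th ball by a map $\iota_i$ whose singular values lie in $[t_i/2,2t_i]$ for some $t_i>0$. Using orthonormal frames, put

$$Ju=\sum_it_i^{-1}(\chi_iu)\circ\iota_i^{-1},\qquad Qw=\sum_it_i\chi_i\,(w\circ\iota_i).$$

Then $QJ=1$. In dimension four both norms are invariant under this rescaling. Derivatives of the $\chi_i$ and connection terms contribute only to $C_K$. Hence $J$ and $Q$ are $c$-bounded with an absolute $c$.

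Write $\simeq$ for an isomorphism that is $c$-bounded in both directions with an absolute $c$. Direct sums are regarded as sections over disjoint unions. The map $w\mapsto(Qw,w-JQw)$ shows that the space of sections on $N'$ is $\simeq$ to the sum of the space of sections on $N$ and $\ker Q$.

Let $X$ be the space of fields on $M$. Let $X_0$ be the corresponding space on countably many copies of $\mathbf R^4$, with trivial bundle and connection. We have shown that $X\simeq X_0\oplus Y_1$ and $X_0\simeq X\oplus Y_2$ for suitable $Y_1,Y_2$. Moreover, $X_0$ is isometric to $X_0\oplus X_0$ and to the countable direct sum $X_0^{(\infty)}$. Therefore

$$X\simeq X_0\oplus X_0\oplus Y_1\simeq X_0\oplus X,$$

$$X_0\simeq X^{(\infty)}\oplus Y_2^{(\infty)}\simeq X\oplus X^{(\infty)}\oplus Y_2^{(\infty)}\simeq X\oplus X_0 .$$

So $X\simeq X_0$. The same holds for $M'$, which proves (ii). ∎

There are uncountably many pairwise nondiffeomorphic smoothings of $\mathbf R^4$ [20]. Give them arbitrary metrics. By Theorem 1, no two of them have nonabelian gauge actions that agree up to any finite factor. For Higgs actions of the same rank and coupling, Theorems 2 and 3 give absolute constants $0<\varepsilon_0<\varepsilon_1$ such that no two are $\varepsilon_0$-equivalent, while all are $\varepsilon_1$-equivalent.

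## 6 Conclusions

The bosonic action of the standard model, viewed as a function on an affine space, determines spacetime up to diffeomorphism. This strengthens the conclusion of [1] in three ways: the algebra of functions is derived rather than assumed, fermions are not needed, and the action need only be known up to a constant factor. The same factor bounds the dilatation of the diffeomorphism, and the bound is sharp.

The three sectors behave differently. A nonabelian gauge field fixes the differential structure at every finite accuracy. The Higgs field fixes it below a universal error, but not for large errors. The Maxwell action does not distinguish closed spacetimes even when it is known exactly.

Our results concern classical actions in Euclidean signature and use the affine structure of the space of fields. We have not computed the critical error for the Higgs sector; Theorems 2 and 3 show that it is positive and finite.
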